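# Exponentially close returns and absence of homoclinic orbits in the nonlocal nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a medium with Gaussian nonlocal response, the second-order radial soliton turns into a quadrupole-like state and then revives. Simulations have suggested that this motion follows a homoclinic orbit. We decide the question for all sufficiently large masses $M$. The soliton has a single unstable eigenvalue, which is double and equals $\sqrt7+O(M^{-1/2})$. The outgoing orbit follows an explicit loop and comes back to within $O(e^{-c\sqrt M})$ of the soliton. Nevertheless, the loop does not close: a positive amount of mass leaves every bounded region, so the conjectured connection does not exist.

## 1. Introduction

A light beam or a matter wave can trap itself in the potential that it induces. When the response of the medium is nonlocal, this potential is broad and can hold beams with rings or several lobes. In the highly nonlocal limit it becomes parabolic, and the solitons approach the modes of a harmonic oscillator [1, 2]. For an exactly quadratic kernel even excited states are stable [3]. For a Gaussian kernel, solitons of different symmetry were found numerically to transform into each other [4, 5]. Mode transformations have also been observed in liquid crystals [6].

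Maucher, Siminos, Krolikowski and Skupin [7] studied the transformation of the radial soliton $R_2$, a hump surrounded by a ring. They computed a quadrupolar instability and saw the trajectory return along the stable eigenspace. From this they conjectured a homoclinic connection, which is the limit of a family of quasiperiodic orbits issuing from the quadrupole $Q$. To our knowledge, the evidence has remained numerical.

Here we prove that, at large mass, this picture holds to exponential accuracy but is not exact. We determine the whole unstable spectrum of $R_2$, give the limiting loop in closed form, and show that the outgoing orbit returns exponentially close to $R_2$. Our main result, Theorem 4, is that this orbit does not stay localized. It is therefore neither homoclinic nor asymptotic to any other soliton or quasiperiodic orbit.

Related obstructions are known for Klein–Gordon breathers [8, 9] and for perturbed quasiperiodic states [10]. The rigorous results there assume that a Stokes constant or a golden-rule coefficient is nonzero. Returns to a ground state can be excluded variationally [11], but $R_2$ is an excited state. We start instead from the classical fact that the Fourier transform of a nonradiating source vanishes on the dispersion surface [12]. Continued to complex wave numbers, this becomes a condition on the tail of the unstable mode, and we prove that the condition fails.

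Section 2 introduces the model and Sec. 3 treats linear stability. Section 4 deals with the nonlinear dynamics, and Sec. 5 concludes. Three technical proofs are given in the appendices.

## 2. Model equations

As in [7], we consider
$$
i\partial_t\psi+\Delta\psi+\theta\psi=0,\qquad \theta=K*|\psi|^2,\qquad K(\mathbf r)=e^{-|\mathbf r|^2},\qquad \mathbf r\in\mathbb R^2. \tag{1}
$$
We write $\|\cdot\|$ for the $L^2$ norm. The flow is global in $L^2$ and in $H^2$, conserves the mass $M=\|\psi\|^2$, and keeps the $H^1$ norm bounded.

Set
$$
\varepsilon=M^{-1/2},\qquad \mathbf r=\sqrt\varepsilon\,x,\qquad W(x)=\varepsilon^{-1}(1-e^{-\varepsilon|x|^2}),\qquad H=-\Delta_x+W .
$$
Throughout, $\varepsilon$ is sufficiently small. The positive constants $c,C$ are independent of $\varepsilon$ unless stated otherwise.

The kernel obeys the exact identity
$$
\tfrac12[W(x-y)+W(x+y)]=W(x)+W(y)-\varepsilon\Gamma(x,y),
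$$
$$
\Gamma(x,y)=W(x)W(y)+2\varepsilon^{-2}e^{-\varepsilon(|x|^2+|y|^2)}\sinh^2(\varepsilon x\cdot y).
$$
Applying Cauchy–Schwarz to the power series gives $\sinh^2\sqrt{\alpha\beta}\le(e^\alpha-1)(e^\beta-1)$. This and Taylor's formula yield
$$
0\le\Gamma\le3W(x)W(y),\qquad \Gamma=|x|^2|y|^2+2(x\cdot y)^2+O(\varepsilon\langle x\rangle^6\langle y\rangle^6). \tag{2}
$$

For solutions that are even in each coordinate, put
$$
\psi=\sqrt{M/\varepsilon}\;e^{i\chi(t)}u(x,t),\qquad \dot\chi=M-\varepsilon^{-1}\Big(E_0+\int W|u|^2\Big),
$$
where $E_0$ is the second radial eigenvalue of $H$. Then $\|u\|=1$, and (1) is equivalent to
$$
\partial_tu=-i\varepsilon^{-1}(H-E_0)u+\mathcal N(u),\qquad \mathcal N(u)=i\,\Gamma[|u|^2]\,u, \tag{3}
$$
with $\Gamma[\rho](x)=\int\Gamma(x,y)\rho(y)\,dy$.

Let $X$ be the space of $H^2$ functions with this symmetry, normed by $\|Hu\|$. Since $\Delta W\le4$ and $H\ge1$, we have $\|Wu\|\le C\|u\|_X$. By (2),
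$$
\|\Gamma[u_1u_2]u_3\|\le3\|Wu_1\|\,\|u_2\|\,\|Wu_3\|. \tag{4}
$$
Thus $\mathcal N:X\to L^2$ is a cubic map that is bounded uniformly in $\varepsilon$.

We use the harmonic approximation in the following form. Let $V$ be radial, with $(1-C\varepsilon)W\le V\le W$ and $V=|x|^2+\varepsilon V_1+O(\varepsilon^2\langle x\rangle^6)$ for a polynomial $V_1$. Below any fixed energy, the spectrum of $-\Delta+V$ is discrete and converges, with multiplicities, to that of $-\Delta+|x|^2$. This follows from [13] and the min–max principle.

In the angular sector $\cos m\vartheta$ the limiting levels are $2N$, $N=m+1,m+3,\dots$. They are simple, and their eigenfunctions have moments
$$
\langle|x|^2\rangle=N,\qquad\langle|x|^4\rangle=\tfrac12(3N^2+1-m^2). \tag{5}
$$
First-order perturbation theory produces quasimodes with error $O(\varepsilon^2)$. It therefore gives the eigenvalues up to $O(\varepsilon^2)$, and the eigenfunctions $\phi$ converge at rate $O(\varepsilon)$ in the graph norm. Agmon's estimate bounds $\|e^{|x|}\phi\|$ uniformly.

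In $X$, the level $6$ is spanned by the ring and the quadrupole
$$
\phi_0=\pi^{-1/2}(1-|x|^2)e^{-|x|^2/2},\qquad \phi_2=\pi^{-1/2}(x_1^2-x_2^2)e^{-|x|^2/2}.
$$
The corresponding eigenfunctions $\phi_0^\varepsilon,\phi_2^\varepsilon$ of $H$ have eigenvalues $E_0=6-7\varepsilon+O(\varepsilon^2)$ and $6-6\varepsilon+O(\varepsilon^2)$. Let $P$ project onto their span, and let $P^\perp=1-P$. We identify $a\phi_0^\varepsilon+b\phi_2^\varepsilon$ with $z=(a,b)\in\mathbb C^2$.

Compressed to the span of $\phi_0,\phi_2$, multiplication by $|x|^2$ equals $3$, and multiplication by $x_1^2-x_2^2$ is $(a,b)\mapsto-2(b,a)$. By (2), the projection of (3) onto this plane is therefore, up to $O(\varepsilon)$,
$$
i\dot a=-18|z|^2a-4sb,\qquad i\dot b=b-18|z|^2b-4sa,\qquad s=2\,\mathrm{Re}(\bar ab). \tag{6}
$$
This is a form of the integrable self-trapping dimer [14]. Substitution shows that it has the solution $e^{18it}z_*(t)$, where
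$$
z_*(t)=\frac1{\sqrt8}\Big(1+i\sqrt7\tanh\sqrt7t,\ \ \sqrt7\,\mathrm{sech}\sqrt7t\Big). \tag{7}
$$

## 3. Linear stability analysis of the radial soliton

We seek a solution $e^{i\omega t}R$ of (3) with $R=\sqrt{1-\|v\|^2}\,\phi_0^\varepsilon+v$, where $v=P^\perp v$ is real and radial. The equations are
$$
v=\varepsilon(H-E_0)^{-1}P^\perp(\Gamma[R^2]R-\omega v),\qquad \omega=\frac{\langle\phi_0^\varepsilon,\Gamma[R^2]R\rangle}{\sqrt{1-\|v\|^2}} .
$$
By (4) they define a contraction near $v=0$, so $\|v\|_X=O(\varepsilon)$ and $\omega=18+O(\varepsilon)$. In the original variables this is the soliton $e^{i\lambda t}R_2(\mathbf r)$ of mass $M$, with $\lambda=M+O(\sqrt M)$.

For a perturbation $p+iq$ without any symmetry, the rescaled Bogoliubov–de Gennes equations of (1) are $\varepsilon\dot p=L_-q$ and $\varepsilon\dot q=-L_+p$. Here
$$
L_-=H-E_0+\varepsilon\omega-\varepsilon\Gamma[R^2],\qquad L_+=L_--B,\qquad Bp=2\varepsilon^{-1}R\,\big(e^{-\varepsilon|\cdot|^2}*(Rp)\big).
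$$

**Theorem 1.** *For large $M$, the linearization at $R_2$ has exactly one eigenvalue with positive real part, $\gamma=\sqrt7+O(\varepsilon)$. It is real and has algebraic multiplicity two. Its eigenspace is spanned by a mode*
$$
\hat e=e(|x|)\cos2\vartheta=\tfrac{\sqrt7}{4}(1+i\sqrt7)\,\phi_2+O(\varepsilon) \tag{8}
$$
*and its rotation by $\pi/4$.*

For comparison, $\sqrt7\approx2.65$, and the value computed in [7] at $M=200$ is $2.74$.

*Proof.* Let $\mathcal L=-i\varepsilon^{-1}(H-E_0)-i\omega+D\mathcal N(R)$ be the real-linear linearization of (3). In the sector $\cos2\vartheta$ it coincides with that of (1). For all real $\sigma$,
$$
\big\|(\sigma+i\varepsilon^{-1}(H-E_0))^{-1}P^\perp\big\|_{L^2\to X}\le C\varepsilon .
$$
Eliminating the $P^\perp$ component thus reduces $\sigma-\mathcal L$ to a real $4\times4$ matrix $\sigma-\mathcal L_0+O(\varepsilon)$, uniformly in $\sigma$, where
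$$
\mathcal L_0(a,b)=(36i\,\mathrm{Re}\,a,\ -ib+8i\,\mathrm{Re}\,b).
$$
The $a$ and $b$ blocks decouple by rotational symmetry. The $b$ block has determinant $\sigma^2-7+O(\varepsilon)$, which gives $\gamma$ and (8). The same reduction gives
$$
\|(\sigma-\mathcal L)^{-1}-(\sigma-\mathcal L_0)^{-1}P\|_{L^2\to X}\le C\varepsilon\qquad(\sigma\ge3). \tag{9}
$$

It remains to exclude other unstable modes. Since $\Gamma[R^2]=6|x|^2+O(\varepsilon\langle x\rangle^6)$, Eq. (5) shows that the low eigenvalues of $L_-$ are
$$
2N-6-\varepsilon\Big[\tfrac14(3N^2+1-m^2)+6N-25\Big]+O(\varepsilon^2). \tag{10}
$$
The operator $B$ is compact and nonnegative. On even functions orthogonal to $R$, its quadratic form is that of $2\varepsilon R\Gamma R=O(\varepsilon)$. On odd functions, Taylor expansion gives
$$
B=4\sum_{j=1}^2|x_j\phi_0\rangle\langle x_j\phi_0|+o(1)
$$
in operator norm.

For $m\ge3$, both $L_\pm$ are therefore positive, and there is no instability. In each of the two sectors with $m=2$, $L_-$ is positive and $L_+$ has at most one negative eigenvalue. There $L_-L_+$ is symmetric for the scalar product $\langle\cdot,L_-^{-1}\cdot\rangle$, so there is at most one unstable eigenvalue, and it is simple. The sectors $m=0,1$ are treated in Appendix A. ∎

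## 4. Nonlinear dynamics

### 4.1 The outgoing orbit

We look for a solution of (3) of the form
$$
u(t)=e^{i\omega t}U(e^{\gamma t}),\qquad U(\zeta)=R+\zeta\hat e+\sum_{j\ge2}u_j\zeta^j . \tag{11}
$$
Then $(j\gamma-\mathcal L)u_j$ must equal the coefficient of $\zeta^j$ in $\mathcal N(U)-\mathcal N(R)-D\mathcal N(R)(U-R)$. By (4) and (9), this is a contraction in the norm $\sum\|u_j\|_X\zeta_0^j$, for a small $\zeta_0$ independent of $\varepsilon$.

By (9), its fixed point is $O(\varepsilon)$-close to the corresponding series for (6). That series is the expansion of $8^{-1/2}(1+i\sqrt7)z_*(t)$ in powers of $e^{\sqrt7t}$.

We continue $u$ to all times. It has unit mass, so it defines a solution $\Psi$ of (1). The integral $\int W|u|^2$ is a power series in $e^{\gamma t}$ with no linear term. Hence, for sufficiently negative $t$,
$$
\Psi=e^{i\lambda t}\sum_{j\ge0}\Psi_je^{j\gamma t},\qquad \Psi_0=R_2,\qquad \Psi_1(\mathbf r)=\sqrt{M/\varepsilon}\;\hat e(\mathbf r/\sqrt\varepsilon). \tag{12}
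$$

There is no other way to leave $R_2$ at an exponential rate. Suppose that $\psi$ solves (1) and that $w=e^{-i\lambda t}\psi-R_2$ is $O(e^{\delta t})$ in $L^2$ as $t\to-\infty$, for some $\delta>0$. The linearized group is a compact perturbation of a unitary group. By Theorem 1, it grows subexponentially on the spectral complement of the two unstable modes.

Repeated variation of constants then gives $w=e^{\gamma t}e'+O(e^{\delta't})$, with $\delta'>\gamma$ and $e'$ in the unstable eigenspace. By the same argument, two solutions with the same $e'$ differ by less than any exponential, so they coincide by Gronwall's inequality. Every $e'\ne0$ is a positive multiple of a rotation of $\hat e$. Thus $\psi$ is either the soliton or a rotated and time-shifted copy of $\Psi$.

### 4.2 Exponentially close return

Let $d(u,v)=\min_\alpha\|u-e^{i\alpha}v\|$.

**Theorem 2.** *For $-\infty<t\le c/\varepsilon$, the solution (11) satisfies*
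$$
d(u(t),z_*(t))\le C\varepsilon,\qquad d(u(t),R)\le C\big(e^{-\gamma|t|}+e^{-c/\varepsilon}\big).
$$

In particular, the overlap $|\langle R,u\rangle|$ plotted in [7] equals $(1-\frac78\mathrm{sech}^2\sqrt7t)^{1/2}+O(\varepsilon)$. In the limit, one eighth of the mass remains in the radial mode at the turning point.

*Proof. Comparison of solutions.* Let $u$ be any solution of (3). Let $\tilde u$ solve (3) up to a residual of norm $\eta$, with $\|W\tilde u\|\le C$. The potential $\Gamma[|u|^2]$ is real and $W\le1/\varepsilon$, so (4) gives
$$
\tfrac{d}{dt}\|u-\tilde u\|\le C\|u-\tilde u\|+C\varepsilon^{-1}\|u-\tilde u\|^2+\eta. \tag{13}
$$
As long as the difference is below $\varepsilon$, its growth rate is bounded independently of $\varepsilon$.

*An almost invariant manifold.* We use the slow-manifold iteration of [15, 16]. Let $f(u)$ be the $P$ component of the right side of (3), and let $\mathcal G=[i(H-E_0)]^{-1}P^\perp$. Set $h_0=0$ and
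$$
h_{k+1}(z)=\varepsilon\mathcal G\big[\mathcal N(z+h_k)-Dh_k(z)f(z+h_k)\big].
$$
Regard all spaces as real and complexify them, so that these maps are holomorphic. Let $d_k$ be the supremum of $\|h_k-h_{k-1}\|_X$ on $|z|<4-kA\varepsilon$.

We have $d_1\le C\varepsilon$. For a large fixed $A$, Cauchy's estimate gives inductively
$$
d_{k+1}\le C(\varepsilon+A^{-1})d_k\le d_k/2.
$$
Stop at $k=\lfloor1/(A\varepsilon)\rfloor-1$ and put $h=h_k$. On $|z|\le2$ we then have $h,Dh=O(\varepsilon)$ and $h_{k+1}-h=O(e^{-c/\varepsilon})$ in $X$. Consequently,
$$
\dot z=f(z+h(z)) \tag{14}
$$
implies that $z+h(z)$ solves (3) with residual $O(e^{-c/\varepsilon})$.

Each $h_k$ commutes with phase rotations and with complex conjugation. Hence (14) is a phase-invariant, time-reversible $O(\varepsilon)$ perturbation of (6).

*The outgoing orbit starts near this manifold.* Put $y=P^\perp u-h(Pu)$. Equation (3) gives
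$$
y=\varepsilon\mathcal G\Big[\mathcal N(u)-\mathcal N(u-y)-\partial_ty-Dh(Pu)\big(f(u)-f(u-y)\big)\Big]+(h_{k+1}-h)(Pu).
$$
Write $y=e^{i\omega t}Y(\zeta)$. The function $Y$ is holomorphic and uniformly bounded for $|\zeta|<\zeta_0$. The identity extends to this disc, with $\partial_t$ replaced by $i\omega+\gamma\zeta\partial_\zeta$. Cauchy's estimate yields
$$
\sup_{|\zeta|<\varrho-A\varepsilon}\|Y\|_X\le\tfrac12\sup_{|\zeta|<\varrho}\|Y\|_X+Ce^{-c/\varepsilon}.
$$
Iterating, we find $\|y(t_1)\|_X\le Ce^{-c/\varepsilon}$ at the time $t_1$ with $e^{\gamma t_1}=\zeta_0/2$.

*Reflection at the turning point.* Solve (14) with $z(t_1)=Pu(t_1)$. On $[t_1,1]$, the curve $z$ is $O(\varepsilon)$-close to $z_*$ up to a phase. By (13), $u=z+h(z)+O(e^{-c/\varepsilon})$ there. This also bounds $\|Wu\|$ uniformly.

Along (7), $\mathrm{Im}(\bar ab)$ has a simple zero at $t=0$. So at some $t_2=O(\varepsilon)$, the vector $z(t_2)$ is real up to a factor $e^{i\alpha}$, and the same holds for $z+h(z)$. The exact solution
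$$
\tilde u(t)=e^{2i\alpha}\,\overline{u(2t_2-t)}
$$
therefore differs from $u$ by $O(e^{-c/\varepsilon})$ at $t_2$. By (13), after decreasing $c$, this remains true up to $t=c/\varepsilon$. Both estimates now follow from (11) and $\overline{z_*(-t)}=z_*(t)$. ∎

### 4.3 Quasiperiodic motion

The same manifold carries the oscillations between the quadrupole and the loop.

**Theorem 3.** *Fix $0<a_0<1/\sqrt8$ and $b_0=\sqrt{1-a_0^2}$. For large $M$, Eq. (3) has a unit-mass solution with $u(0)=a_0\phi_0+b_0\phi_2+O(\varepsilon)$ such that*
$$
d(u(t+T),u(t))\le Ce^{-c/\varepsilon}\qquad(|t|\le c/\varepsilon).
$$
*Here $T=T_0+O(\varepsilon)$, where $T_0$ is the period modulo phase of the corresponding orbit of (6). The constants and the mass threshold depend on $a_0$.*

*Proof.* At unit mass, (6) conserves $Z=|b|^2-2s^2$, and
$$
\dot s=2\,\mathrm{Im}(\bar ab),\qquad \dot s^2=4(Z+2s^2)(1-Z-2s^2)-s^2.
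$$
For our data $Z=b_0^2(1-8a_0^2)\in(0,1)$. Thus $s$ oscillates between the simple roots $\pm2a_0b_0$, and $\mathrm{Im}(\bar ab)$ has a simple zero at $T_0/2$.

Start (14) at the positive multiple of $(a_0,b_0)$ near $(a_0,b_0)$ for which $\|z+h(z)\|=1$. The simple zero persists at a time $T/2$. The orbit is real up to a phase at both $0$ and $T/2$, so by reversibility it is $T$-periodic up to a phase. Now apply (13). ∎

### 4.4 Absence of a homoclinic connection

We call a solution *localized* if
$$
\lim_{L\to\infty}\ \limsup_{t\to+\infty}\int_{|\mathbf r|>L}|\psi(\mathbf r,t)|^2\,d\mathbf r=0 . \tag{15}
$$
This holds whenever $\psi(t)$ approaches a compact subset of $L^2$, however slowly.

**Theorem 4.** *There is an $M_0$ such that, for every $M\ge M_0$, the orbit $\Psi$ is not localized. In particular, no solution other than the soliton leaves $R_2$ at an exponential rate and converges back to $R_2$, even modulo phases and translations.*

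The second statement follows from the first and Sec. 4.1. Translations cannot help, because $\Psi$ is even.

The proof uses two lemmas, proved in Appendices B and C. In this subsection constants may depend on $M$.

**Lemma 1.** *Let $\psi$ be a localized $H^2$ solution of (1), of any mass, with $e^{\nu|\mathbf r|}\psi(0)\in L^2$. For all $0<\nu'<\nu$ and $\delta>0$,*
$$
\|e^{\nu'|\mathbf r|}\psi(t)\|\le Ce^{\delta t}\qquad(t\ge0).
$$

Expand $\theta=\sum\theta_je^{j\gamma t}$ along (12). Then
$$
(-\Delta+\lambda-ij\gamma)\Psi_j=F_j,\qquad F_j=\sum_{l=0}^j\theta_l\Psi_{j-l}. \tag{16}
$$
Fix $\nu$ with $\frac23\sqrt\lambda<\nu<\sqrt\lambda$. Test (16) with $e^{2g}\Psi_j$, where $g=\nu\min(|\mathbf r|,n)$. The real part gives $(\lambda-\nu^2)\|e^g\Psi_j\|\le\|e^gF_j\|$. Since $\theta_0$ vanishes at infinity, letting $n\to\infty$ yields
$$
\|e^{\nu|\mathbf r|}\Psi_j\|\le C\|\Psi_j\|+C\sum_{l=1}^j\|\theta_l\|_\infty\|e^{\nu|\mathbf r|}\Psi_{j-l}\|,
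$$
with $C$ independent of $j$. We also have
$$
\|e^{2\nu|\mathbf r|}K*\rho\|_\infty\le C\|e^{2\nu|\mathbf r|}\rho\|_{L^1}. \tag{17}
$$
Hence, for $\zeta=e^{\gamma t_0}$ small enough,
$$
\sum_j\zeta^j\big(\|e^{\nu|\mathbf r|}\Psi_j\|+\|e^{3\nu|\mathbf r|}F_j\|\big)<\infty. \tag{18}
$$

Let $\kappa=\sqrt{\lambda-i\gamma}$ be the principal root. For large $M$, $0<\mathrm{Re}\,\kappa<2\sqrt\lambda<3\nu$.

**Lemma 2.** *For all large $M$, $\displaystyle\int e^{\kappa r_1}F_1(\mathbf r)\,d\mathbf r\ne0$.*

*Proof of Theorem 4.* Suppose that $\Psi$ is localized, and write $\widehat v(k)=\int e^{-ikr_1}v\,d\mathbf r$. Apply Lemma 1 from time $t_0$, and use (17). Then $\widehat\Psi(t,k)$ is holomorphic for $|\mathrm{Im}\,k|<\nu$, and $\widehat{\theta\Psi}(t,k)$ is holomorphic for $|\mathrm{Im}\,k|<3\nu$. Both grow subexponentially in $t$, locally uniformly in $k$.

Equation (1) gives
$$
\partial_t(e^{ik^2t}\widehat\Psi)=ie^{ik^2t}\,\widehat{\theta\Psi}.
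$$
In the open first quadrant, $e^{ik^2t}$ decays exponentially. For $\mathrm{Re}\,k>0$ and $0<\mathrm{Im}\,k<\nu$ we obtain
$$
\widehat\Psi(t_0,k)=-i\int_{t_0}^\infty e^{ik^2(t-t_0)}\,\widehat{\theta\Psi}(t,k)\,dt .
$$
The right side is *holomorphic* in the larger region $\Omega=\{\mathrm{Re}\,k>0,\ 0<\mathrm{Im}\,k<3\nu\}$.

On the other hand, (12) and (16) give
$$
\widehat\Psi(t_0,k)=e^{i\lambda t_0}\sum_{j\ge0}\frac{\zeta^j\,\widehat F_j(k)}{k^2+\lambda-ij\gamma}.
$$
By (18) this series is meromorphic in $\Omega$. The point $k=i\kappa$ lies in $\Omega$, and only the denominator with $j=1$ vanishes there. Its numerator is nonzero by Lemma 2, so the series has a pole. This contradicts uniqueness of analytic continuation. ∎

Theorem 4 also restricts the quasiperiodic family. Suppose that a family of exact solutions stays in one compact subset of $L^2$ for all $t\ge0$. Then its initial data cannot accumulate at a point of $\Psi$, since by continuity of the flow $\Psi$ would stay in that set too.

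## 5. Conclusions

At large mass, the shape transformation of $R_2$ is governed by the dimer (6). Its separatrix (7) gives the growth rate, the turning point and the revival. The full equation reproduces the revival with an error $O(e^{-c\sqrt M})$, so its trajectories look homoclinic. The connection conjectured in [7] is nevertheless absent for every sufficiently large mass, because the tail of the unstable mode is incompatible with permanent localization.

We have not computed $M_0$, so the theorems do not certify the particular value $M=200$ used in [7]. Nor do they concern orbits that approach $R_2$ more slowly than any exponential in both time directions. The amount of escaping mass and the final state of $\Psi$ remain open.

## Appendix A. Stability in the sectors $m=0$ and $m=1$

An eigenvector with eigenvalue $\sigma$, $\mathrm{Re}\,\sigma>0$, satisfies $\varepsilon\sigma p=L_-q$. Hence $p\perp R$, and for $m=0$ we compress all operators to $R^\perp$. In both sectors $G=L_-^{-1}$ then exists, and
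$$
L_+p=\tau_1Gp,\qquad p\neq0,\qquad \tau_1=-\varepsilon^2\sigma^2\notin[0,\infty).
$$
Let $n(A)$ be the number of negative directions of a Hermitian form $A$, and put $A(\tau)=L_+-\tau G$. By (10), $n(G)=1$. We check below that $n(L_+)=1$ as well.

We claim that the existence of $p$ makes $n(A(\tau))$ nondecreasing for $\tau>0$. In general, if $Ap\ne0$, restricting $A$ to $(Ap)^\perp$ lowers $n(A)$ by one when $\langle p,Ap\rangle\le0$, and leaves it unchanged otherwise.

Here $A(\tau)p=(\tau_1-\tau)Gp$, so this subspace is $Y=(Gp)^\perp$ for every $\tau$. If $\tau_1$ is not real, then $\langle p,Gp\rangle=0$. Otherwise $\tau_1<0$. In both cases the sign of $\langle p,A(\tau)p\rangle$ is independent of $\tau>0$, and it suffices to prove the claim on $Y$.

- If $\langle p,Gp\rangle\le0$, then $G\ge0$ on $Y$, so $A(\tau)$ is nonincreasing there.
- If $\langle p,Gp\rangle>0$, then $\langle p,L_+p\rangle<0$. Hence $L_+\ge0$ on $Y$, and $A(\tau)/\tau$ is nonincreasing there.

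This proves the claim. We now show that $n(A(\tau))$ in fact drops.

For $m=0$, the lowest eigenvalues of $L_-$ on $R^\perp$ are $-4+18\varepsilon$ and $4-24\varepsilon$, up to $O(\varepsilon^2)$. The remaining spectrum lies above $7$, and $0\le B\le C\varepsilon$. Thus $n(L_+)=1$ and $n(A(20))=1$. At $\tau=16-168\varepsilon$, both lowest eigenvalues $\ell$ satisfy $\ell-\tau/\ell<0$, so $n(A(\tau))\ge2$.

For $m=1$, the lowest eigenvalues tend to $-2$ and $2$, and the remaining spectrum lies above $5$. The function $x_1\phi_0$ lies in the span of the two limiting modes, with components of modulus $1/\sqrt2$ and $1$. On this span, for suitable signs of the basis vectors, $L_+$, $A(2)$ and $A(8)$ tend respectively to
$$
-\begin{pmatrix}4&2\sqrt2\\2\sqrt2&2\end{pmatrix},\qquad
-\begin{pmatrix}3&2\sqrt2\\2\sqrt2&3\end{pmatrix},\qquad
-\begin{pmatrix}0&2\sqrt2\\2\sqrt2&6\end{pmatrix}.
$$
On the complement all three forms are uniformly positive, and the couplings tend to zero. The first matrix has eigenvalues $-6$ and $0$. The corresponding small eigenvalue of $L_+$ is exactly zero, since $L_+\partial_1R=0$. Hence $n(L_+)=1$, $n(A(2))=2$ and $n(A(8))=1$.

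In both sectors this contradicts the claim, so neither contains an unstable mode. ∎

## Appendix B. Proof of Lemma 1

Write $r=|\mathbf r|$ and $\rho=|\psi|^2$. By continuity, (15) also holds with $\sup_{t\ge0}$ in place of $\limsup$. The $H^1$ bound gives $\|r\psi(t)\|\le C(1+t)$.

**Step 1: decay outside cones.** We show that, for every $v>0$,
$$
\int_{r\ge vt}\rho\le C_vt^{-3/2}\quad(t\ge1),\qquad \int_2^\infty\!\!\int_{vt\le r\le4vt}|\nabla\psi|^2\,d\mathbf r\,dt<\infty. \tag{B1}
$$
We use a convex propagation observable, in the spirit of [17, 18], and absorb the nonlinearity using the small exterior mass, as in [19].

Let $\Phi(y)=(1+y^4)^{1/3}-1$. Define $\Lambda_n$ by $\Lambda_n(0)=0$ and $\Lambda_n'(S)=(S/(1+S/n))^{1/2}$. For $t\ge1$ set
$$
\varphi=\Lambda_n\big(t\,\Phi(r/t)\big),\qquad\mu=\varphi_r/r,\qquad J(t)=\int\varphi\rho .
$$
We have
$$
\tfrac13\le y\Phi''/\Phi'\le3,\qquad \tfrac43\le y\Phi'/\Phi\le4,\qquad 0\le S\Lambda_n''/\Lambda_n'\le\tfrac12.
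$$
Differentiation then gives, uniformly in $n$,
$$
\tfrac13\le r\varphi_{rr}/\varphi_r\le5,\qquad |\Delta^2\varphi|\le C\mu r^{-2}\le Ct^{-5/2}. \tag{B2}
$$

The virial identity is
$$
J''=\int\mathrm{Hess}_{t,\mathbf r}\varphi\,(\Xi,\bar\Xi)-\int\rho\,\Delta^2\varphi+I,\qquad \Xi=(\psi,-2i\nabla\psi),
$$
$$
I=\iint\big(\nabla\varphi(\mathbf r)-\nabla\varphi(\mathbf r')\big)\cdot\nabla K(\mathbf r-\mathbf r')\,\rho(\mathbf r)\rho(\mathbf r').
$$
The Hessian of $t\Phi(r/t)$, evaluated on $\Xi$, equals $t^{-1}$ times the Hessian of the radial function $\Phi$, evaluated on $(2i\nabla+\mathbf r/t)\psi$. Since $\Lambda_n$ is convex, the first term of $J''$ is at least $D/3$, where
$$
D=\int\mu\,|(2i\nabla+\mathbf r/t)\psi|^2\ge4\int\mu\,\big|\nabla|\psi|\big|^2 .
$$

To estimate $I$, use $2\rho(\mathbf r)\rho(\mathbf r')\le\rho(\mathbf r)^2+\rho(\mathbf r')^2$ and symmetry. For $r\ge1$ and $\ell=|\mathbf r-\mathbf r'|$,
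$$
|\nabla\varphi(\mathbf r)-\nabla\varphi(\mathbf r')|\le C\mu(r)(1+\ell)^5.
$$
For $\ell\le r/2$ this is the mean value theorem. Otherwise it follows from $\varphi_r(3\ell)\le(3\ell/r)^5\varphi_r(r)$. On $r\le L$ we use $\varphi_r\le Cr^3t^{-5/2}$ instead. Thus, for $L\ge1$,
$$
|I|\le C_Lt^{-5/2}+C\int_{r\ge L}\mu\rho^2 .
$$

By (B2), $\mu$ varies by a bounded factor on each dyadic annulus. The Gagliardo–Nirenberg inequality on these annuli gives
$$
\int_{r\ge L}\mu\rho^2\le C\Big(\int_{r\ge L}\rho\Big)\int\mu\Big(\big|\nabla|\psi|\big|^2+r^{-2}\rho\Big).
$$
By localization we can fix $L$ so that the first factor is small for all $t$. We obtain $J''\ge D/6-Ct^{-5/2}$, uniformly in $n$.

For fixed $n$ and any $L'$, Hölder's inequality gives
$$
\frac Jt\le\sqrt n\int\Big(\frac rt\Big)^{4/3}\rho\le\sqrt n\Big[M\Big(\frac{L'}t\Big)^{4/3}+C\Big(\int_{r>L'}\rho\Big)^{1/3}\Big].
$$
Hence $J=o(t)$ and $\liminf_{t\to\infty} J'\le0$. Integrating back from infinity,
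$$
J'(t)\le Ct^{-3/2}-\tfrac16\int_t^\infty D.
$$
Also $J\ge0$ and $J(1)\le\|r\psi(1)\|^2$. A second integration bounds $\sup J$ and $\int_1^\infty(t-1)D\,dt$ uniformly in $n$.

Now let $n\to\infty$. In the limit, $\varphi\ge c_vt^{3/2}$ for $r\ge vt$, and $\mu\ge c_vt^{-1/2}$ for $vt\le r\le4vt$. This proves (B1).

**Step 2: exponential weights.** We use the estimate of Kenig, Ponce and Vega ([20]; see [21, Lemma 1]). There are constants $\eta_0,C>0$ with the following property. If $w\in C([0,1];L^2)$ solves $i\partial_sw+\Delta w+Vw=F$ with $\|V\|_{L^1L^\infty}\le\eta_0$, then for every $\beta\in\mathbb R^2$,
$$
\sup_s\|e^{\beta\cdot y}w(s)\|\le C\big(\|e^{\beta\cdot y}w(0)\|+\|e^{\beta\cdot y}w(1)\|+\|e^{\beta\cdot y}F\|_{L^1L^2}\big). \tag{B3}
$$

Fix $v>0$, take $T\ge2$, and put $\tau=t+T$. Let $w=\chi_0(r/v\tau)\psi$, where the smooth cutoff $\chi_0$ vanishes on $[0,1]$ and equals one on $[2,\infty)$. For $t\ge0$, $w$ solves a Schrödinger equation with potential $V=\theta\,\mathbf 1_{r\ge v\tau}$ and a source satisfying
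$$
|F|\le C_v\tau^{-1}(|\psi|+|\nabla\psi|)\,\mathbf 1_{v\tau\le r\le2v\tau}.
$$
Using the $H^1$ bound for $t\le T$ and (B1) for $t\ge T$, we get $\|F\|_{L^1L^2}\le C_v$ uniformly in $T$. Moreover,
$$
\|V(t)\|_\infty\le\int_{r\ge v\tau/2}\rho+Me^{-v^2\tau^2/4}.
$$
By (B1) and dominated convergence, $\|V\|_{L^1L^\infty}\le\eta_0$ for all $T$ beyond some $T_v$.

Apply the pseudoconformal transformation
$$
s=t/\tau,\qquad y=\sqrt T\,\mathbf r/\tau,\qquad\tilde w=\tau T^{-1/2}e^{-ir^2/4\tau}w .
$$
It maps $t\in[0,\infty)$ to $s\in[0,1)$. It preserves the $L^2$ norm of the solution, the $L^1L^\infty$ norm of the potential and the $L^1L^2$ norm of the source. By localization, $\tilde w$ extends continuously with $\tilde w(1)=0$.

Use (B3) with $\beta=\nu\sqrt T\,\mathbf n$, $|\mathbf n|=1$. On the supports of $F$ and of $\psi-w$, the weight is at most $e^{2\nu vT}$. Therefore
$$
\big\|e^{\nu T\,\mathbf n\cdot\mathbf r/(t+T)}\psi(t)\big\|\le C_ve^{2\nu vT}\qquad(t\ge0,\ T\ge T_v).
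$$
Choose $k$ with $\nu k/(k+1)>\nu'$, then $v$ with $2\nu vk<\delta$, and take $T=T_v+kt$. Summing over finitely many directions $\mathbf n$ proves the lemma. ∎

## Appendix C. Proof of Lemma 2

We show that if the integral vanished, the unstable mode would be almost real outside a fixed disc. This contradicts (8).

Write $F_1=F(r)\cos2\vartheta$. In terms of the modified Bessel functions $\mathsf I_2,\mathsf K_2$, the integral equals $2\pi\int_0^\infty\mathsf I_2(\kappa r)F(r)\,r\,dr$. Suppose it is zero. The Green function of (16) then gives the radial part of $\Psi_1$ as
$$
\int_r^\infty\big[\mathsf I_2(\kappa r)\mathsf K_2(\kappa r')-\mathsf K_2(\kappa r)\mathsf I_2(\kappa r')\big]F(r')\,r'dr'.
$$
By (18), this function and its derivative are $O(e^{-2\sqrt\lambda r})$. With $\varrho=|x|$, the profile in (8) thus satisfies
$$
|e(\varrho)|+|e'(\varrho)|\le C_\varepsilon\exp(-2\sqrt{\varepsilon\lambda}\,\varrho)\qquad(\varrho\ge10). \tag{C1}
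$$
All constants below are independent of $\varepsilon$. We work on $\varrho\ge10$ and set $p(\varrho)=\frac12\min(\varrho,\varepsilon^{-1/2})$.

**The source.** The eigenvalue equation is
$$
(L_--i\varepsilon\gamma)\hat e=\varepsilon g(\varrho)\cos2\vartheta\;R,
$$
where the real function $g$ is defined by
$$
g\cos2\vartheta=2\Gamma[R\,\mathrm{Re}\,\hat e]=2\varepsilon^{-2}e^{-\varepsilon|\cdot|^2}*(R\,\mathrm{Re}\,\hat e).
$$
The first expression gives $|g|\le C\varrho^2$. In the second, $R\,\mathrm{Re}\,\hat e$ is even and has zero integral. We may therefore replace the Gaussian by half its second difference, which is bounded by $C\varepsilon|y|^2e^{-\sqrt\varepsilon(|x|-|y|)}$. Since $\|e^{|y|}R\|\le C$, the two bounds combine to
$$
|g|\le Cp^2e^{-\sqrt\varepsilon\varrho}. \tag{C2}
$$

**The soliton tail.** The function $S=\sqrt\varrho\,R$ satisfies $S''=qS$, where
$$
q=W-\varepsilon\Gamma[R^2]-E_0+\varepsilon\omega-\frac1{4\varrho^2}=\varepsilon(\lambda-\theta_0)-\frac1{4\varrho^2}.
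$$
Since $W\ge0.63\min(\varrho^2,\varepsilon^{-1})$, we have $p^2\le q\le\varepsilon\lambda$. The decaying solution $S$ thus has no zero, and $y=-S'/S$ is positive and satisfies $y'=y^2-q$. If $y$ fell below $p$, it would later become negative. If it exceeded $\sqrt{\varepsilon\lambda}$, it would blow up. Hence
$$
p\le-S'/S\le\sqrt{\varepsilon\lambda}. \tag{C3}
$$

**The quotient.** The function $f=e/R$ satisfies
$$
-S^{-2}(S^2f')'=\varepsilon g-(4\varrho^{-2}-i\varepsilon\gamma)f .
$$
By (C1) and (C3), both $f$ and $S^2f'$ vanish at infinity, and the norm $\|f\|_*=\sup_{\varrho\ge10}e^{\sqrt\varepsilon\varrho}|f|$ is finite. Integrating twice from infinity gives
$$
f(\varrho)=-\int_\varrho^\infty k(\varrho,\varrho')\Big[\varepsilon g-\frac{4f}{\varrho'^2}+i\varepsilon\gamma f\Big](\varrho')\,d\varrho',\qquad k(\varrho,\varrho')=\int_\varrho^{\varrho'}\frac{S(\varrho')^2}{S(\xi)^2}\,d\xi. \tag{C4}
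$$
Concavity of $p$ gives $2\int_\xi^{\varrho'}p\ge(\varrho'-\xi)p(\varrho')$. With (C3), this shows $0\le k\le1/p(\varrho')$.

In the norm $\|\cdot\|_*$, the three terms of (C4) are bounded as follows.

- By (C2), the first is at most $C$.
- The second is at most $\|f\|_*\int_{10}^\infty4\,d\varrho/(p\varrho^2)\le\frac14\|f\|_*$.
- Since $p\ge1$, the third is at most $C\sqrt\varepsilon\,\|f\|_*$.

Thus $\|f\|_*\le C$. Because $g$ and $k$ are real, the imaginary part of (C4) gives
$$
\|\mathrm{Im}f\|_*\le\tfrac14\|\mathrm{Im}f\|_*+C\sqrt\varepsilon .
$$
It follows that $\|\mathrm{Im}\,\hat e\|_{L^2(|x|\ge10)}\le C\sqrt\varepsilon$. By (8), however, this norm equals $\frac74\|\phi_2\|_{L^2(|x|\ge10)}+O(\varepsilon)$, which is bounded away from zero. This is a contradiction for every sufficiently small $\varepsilon$. ∎
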